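\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\nsH}{\check{\mathscr{H}}}
\newcommand{\nsS}{\check{\mathscr{S}}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\lp}{\operatorname{lp}}

\title[A canonical basis for nonstandard tensor space]{Closed loops and a canonical basis for nonstandard tensor space}
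\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kronecker problem, canonical basis, nonstandard Hecke algebra, Temperley--Lieb diagram, hook length}

\begin{document}

\begin{abstract}
Let $X=V\otimes W$ with $\dim V=\dim W=2$. Blasiak, Mulmuley, and Sohoni conjectured that $X^{\otimes r}$ has a global crystal basis whose cells realize nonstandard Schur--Weyl duality and, at $q=1$, classical Schur--Weyl duality for $GL(X)$. They gave bases for $r\le 4$.

We construct such a basis for every $r$. It satisfies every requirement of the conjecture but one, which names the integral form of the Hecke cells. We show that this requirement cannot be met, and we supply an integral form that works. The main step is to rescale a pair of Temperley--Lieb diagrams by a factor $-1/[2]$ for each closed loop, after which the nonstandard descent spaces no longer depend on $q$. We also prove a weaker existence theorem in all dimensions, and the hook length formula conjectured by the same authors for the lengths of nonstandard columns.
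\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Kronecker problem}
Let $X=V\otimes W$. On restriction to $GL(V)\times GL(W)$, the Schur module $X_\nu$ contains $V_\lambda\otimes W_\mu$ exactly $g_{\lambda\mu\nu}$ times. The Kronecker problem asks for a positive combinatorial formula for these numbers. Such formulae are known when one partition is a hook, by Blasiak \cite{Bhook}, and when one partition has two rows, by Lauda and Panova \cite{LP}. Pak and Slonim \cite{PS} give a $\#\mathbf P$ function that agrees with $g_{\lambda\mu\nu}$ on almost all triples.

Blasiak, Mulmuley, and Sohoni \cite{BMS} proposed a stronger version of the problem, in which $g_{\lambda\mu\nu}$ counts the cells of a basis of a quantized tensor space. They introduced the nonstandard Hecke algebra $\nsH_r$ and a dual nonstandard quantum group for this purpose. In the \emph{two-row case} $\dim V=\dim W=2$, following Adsul, Sohoni, and Subrahmanyam \cite{ASS}, they deformed $X_\nu$ to a module $\check X_\nu$ and found a global crystal basis $B_\nu$ for it.

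\subsection{A basis for the whole tensor space}
Tensor space contains one copy of $X_\nu$ for each standard tableau of shape $\nu$, and the module $\check X_\nu$ accounts for just one of them. The main conjecture of \cite{BMS}, Conjecture 19.1, asks for a basis of all of $X^{\otimes r}$ that is adapted at once to both nonstandard actions, to every descent space, and to the classical decomposition at $q=1$. We recall it in \S\ref{ss conj} as six conditions (C1)--(C6) and a lattice condition (L). Bases are given in \cite{BMS} for $r\le4$, together with some cells for $r\le 8$.

\begin{theorem}\label{t intro}
Let $\dim V=\dim W=2$.
\begin{enumerate}
\item[(a)] For every $r$, there is an explicit basis $B$ of $X^{\otimes r}$ satisfying \emph{(C1)--(C6)}.
\item[(b)] On each $\nsH_r$-cell of $B$, the generators of $\nsH_r$ act by matrices whose entries are rational polynomials in $[2]=q+q^{-1}$ of degree at most two. At $q=1$, each cell for the symmetric group is a Kazhdan--Lusztig cell.
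\item[(c)] For $r=4$, no basis satisfies \emph{(C1)}, \emph{(C2)}, and \emph{(L)}.
\end{enumerate}
\end{theorem}

Condition (L) asks that the cells span the lattices inherited from Specht modules. Thus the conjecture is false to the letter, and it is true once these lattices are replaced by the $\QQ[q,q^{-1}]$-lattices of (b).

\subsection{Removing $q$ by counting loops}
The highest weight vectors of $X^{\otimes r}$ have a basis indexed by pairs of Temperley--Lieb diagrams. Drawn on the same $r$ points, two diagrams form paths and closed loops. We multiply the basis vector by $-1/[2]$ for each loop. In the new basis, the image of each generator of $\nsH_r$ is spanned by vectors with entries $0,\pm1$ (Theorem \ref{t loops}). A basis adapted to the classical descent spaces is therefore adapted to the nonstandard ones as well, and the classical Kazhdan--Lusztig basis can be imported without change.

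This rescaling extends one in \cite[\S15]{BMS}, where a tabloid is rescaled according to its number of invariant column pairs. In the example $r=4$ of \cite[\S19.1]{BMS}, the exponent has to be corrected by hand for two tabloids; each of the two is a single loop through four points. Loop counts for pairs of diagrams are familiar from the theory of meanders \cite{DGG}.

\subsection{Results in arbitrary dimension}
The authors of \cite{BMS} also ask about larger $V$ and $W$. Theorem \ref{t general} gives a global crystal basis in all dimensions that is adapted to the descent spaces, to $\nsH_r$, and to the classical decomposition. Theorem \ref{t hook} proves the conjecture of \cite[\S9.4]{BMS}, that a highest weight nonstandard column of shape $\lambda$ has length squared
\[
|\SYT(\lambda)|\prod_{x\in\lambda}\big(1+q^{-2}+\dots+q^{-2h(x)+2}\big).
\]

We do not solve the Kronecker problem, and we obtain no new positive formula for $g_{\lambda\mu\nu}$. The labels of our two-row basis are those of \cite{BMS}, and in higher dimensions our construction involves choices.

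\subsection{Organization}
Section \ref{s prelim} collects the results we use. Section \ref{s loops} contains the loop rescaling. We construct highest weight vectors in \S\ref{s hw} and prove Theorem \ref{t intro} in \S\ref{s basis}. Sections \ref{s general} and \ref{s hook} treat arbitrary dimensions and can be read independently of \S\ref{s loops}--\ref{s basis}.

\section{Basic concepts and notation}\label{s prelim}

\subsection{General notation}
We follow the conventions of \cite{BMS}. Set $K=\QQ(q)$, $\bA=\ZZ[q,q^{-1}]$, $[k]=(q^k-q^{-k})/(q-q^{-1})$, and $z=[2]$. Let $\cO\subset K$ be the ring of functions with no pole at $q=1$. Write $\trianglelefteq$ for dominance order, applied componentwise to pairs of partitions.

For a module with a basis, write $b'\le b$ if $b'$ occurs in the image of $b$ under an element of the algebra, and take the transitive closure. The equivalence classes are the \emph{cells}. Any basis of an irreducible module is a single cell.

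The Hecke algebra $\sH_r$ of the symmetric group $\cS_r$ has generators $T_i$ with $(T_i-q)(T_i+q^{-1})=0$. Put $C_i=T_i-q$. The irreducible module $M_\nu$ has the Kazhdan--Lusztig basis $\{C_Q:Q\in\SYT(\nu)\}$ \cite{KL}, whose $\bA$-span is the Specht module $M_\nu^\bA$. Let $R(Q)$ be the set of $i$ such that $i+1$ is in a lower row of $Q$ than $i$. Then $C_QC_i=-zC_Q$ for $i\in R(Q)$. At $q=1$,
\begin{equation}\label{e classical descent}
\{x\in M_\nu: xs_i=-x\text{ for all }i\in J\}\ \text{ has basis }\ \{C_Q:J\subseteq R(Q)\}.
\end{equation}
Let $Q_\nu$ be the standard tableau filled in order down successive columns, and put $J_\nu=R(Q_\nu)$. For $J=J_\nu$, the corresponding subspace of $M_\kappa$ is zero unless $\kappa\trianglelefteq\nu$, and it is spanned by $C_{Q_\nu}$ when $\kappa=\nu$.

\subsection{The nonstandard Hecke algebra}
Let $\bT=X^{\otimes r}=V^{\otimes r}\otimes W^{\otimes r}$, and let $\bT_\cO$ be the $\cO$-span of its monomial basis. The algebra $U_q=U_q(\mathfrak{gl}(V)\oplus\mathfrak{gl}(W))$ acts on the left and $\sH_r\otimes\sH_r$ on the right. The subalgebra $\nsH_r\subseteq\sH_r\otimes\sH_r$ is generated by
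\begin{equation}\label{e Q}
\sQ_i=-2\,C_i\otimes C_i-z\,(C_i\otimes1+1\otimes C_i),\qquad 1\le i<r.
\end{equation}
The element $e_i=\sQ_i/z^2$ is idempotent, and at $q=1$ it acts on $\bT$ as $(1-s_i)/2$. The algebra $K\nsH_r$ is semisimple \cite[\S11.2]{BMS}. Its commutant in $\operatorname{End}(\bT)$ is the nonstandard Schur algebra $\nsS$ \cite[\S12.1]{BMS}.

The \emph{$J$-descent space} of a module $N$ is $N_J=\{x\in N:xe_i=x\text{ for all }i\in J\}$. The space $\bT_J$ is a tensor product of nonstandard exterior powers, and it has the same dimension as its classical counterpart \cite[\S8.2, \S14]{BMS}.

The highest weight vectors of $\bT$ of weight $(\lambda,\mu)$ form the module $N^{\lambda\mu}=M_\lambda\otimes M_\mu$. A vector $n\in N^{\lambda\mu}$ determines a map $V_\lambda\otimes W_\mu\to\bT$. For a pair $P=(P_V,P_W)$ of semistandard tableaux of shapes $\lambda,\mu$, let $n[P]$ be the image of the upper global crystal basis element labeled by $P$. If $n$ runs over $\cO$-bases of the lattices $N^{\lambda\mu}\cap\bT_\cO$, then the $n[P]$ form an $\cO$-basis of $\bT_\cO$, as one sees by setting $q=1$.

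An \emph{upper based module} is a module together with an upper global crystal basis \cite[\S5.3]{BMS}.

\subsection{The two-row case}\label{ss two row}
Assume from here through \S\ref{s basis} that $\dim V=\dim W=2$. Let $\tau$ exchange $V$ and $W$, and put $U_q^\tau=U_q\rtimes\langle\tau\rangle$. In an upper based $U_q^\tau$-module, $\tau$ permutes the basis up to sign, and it fixes up to sign each highest weight basis element of weight $(\lambda,\lambda)$. We use the following results.

\smallskip\noindent\textbf{(F1)} (\cite{Brep}, \cite[\S13]{BMS}.) We have $\bT\cong\bigoplus_\alpha\check{\mathcal X}_\alpha\otimes\check M_\alpha$ as an $(\nsS,K\nsH_r)$-bimodule. The $\check M_\alpha$ are absolutely irreducible and pairwise nonisomorphic, and they are:
\begin{itemize}
\item $N^{\lambda\mu}\cong N^{\mu\lambda}$, for $\alpha=\{\lambda,\mu\}$ with $\lambda\ne\mu$;
\item $\Lambda^2M_\lambda$, for $\alpha=-\lambda$;
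\item the complement of the trivial line in $S^2M_\lambda$, for $\alpha=+\lambda$;
\item the trivial module, on which every $\sQ_i$ is zero, for $\alpha=\epsilon_+$.
\end{itemize}
Zero modules are omitted. Say that $(\lambda,\mu)$ \emph{belongs to} $\alpha$ if $\check M_\alpha$ occurs in $N^{\lambda\mu}$. The labels are ordered as follows: $\epsilon_+$ is the maximum, and for the others $\alpha'\prec\alpha$ if a pair belonging to $\alpha'$ is strictly below a pair belonging to $\alpha$.

\smallskip\noindent\textbf{(F2)} (\cite[\S15]{BMS}.) For $\nu\vdash r$ with at most four parts, there is an $\nsS$-module quotient $\varpi_\nu:\bT_{J_\nu}\to\check X_\nu$ with a basis $B_\nu$, called $+\mathrm{HNSTC}(\nu)$ in \cite{BMS}, making it an upper based $U_q^\tau$-module. At $q=1$, the map $\varpi_\nu$ becomes the usual projection $\bigotimes_j\Lambda^{\nu'_j}X\to X_\nu$, and $B_\nu$ becomes a basis of $X_\nu$.

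Each $t\in B_\nu$ is determined by the highest weight element $t^\circ$ of its $U_q$-crystal component and a pair of tableaux $P(t)$. Let $(\lambda,\mu)$ be the weight of $t^\circ$. Put $\alpha(t)=\epsilon_+$ if $\nu=(r)$. Otherwise put $\alpha(t)=\{\lambda,\mu\}$ if $\lambda\neq\mu$, and $\alpha(t)=\pm\lambda$ if $\tau t^\circ=\pm t^\circ$.

\smallskip\noindent\textbf{(F3)} (\cite{Bproj}, \cite[\S5.4]{BMS}.) Let $\tilde t$ be the projection of $t$ onto the $V_\lambda\otimes W_\mu$-isotypic component. The \emph{projected basis} $\tilde B_\nu=\{\tilde t\,\}$ is a disjoint union of global crystal bases of irreducible $U_q$-submodules, and $\tilde t=t$ if $t$ is highest weight. The difference $t-\tilde t$ is a combination of elements $\tilde u$ such that the weight of $u^\circ$ is strictly below $(\lambda,\mu)$. The coefficients lie in $\cO$, because $\tilde t$ is obtained from $t^\circ$ by applying lowering operators and dividing by quantum integers.

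\subsection{The conjecture}\label{ss conj}
Conjecture 19.1 of \cite{BMS} asks for a basis making $\bT$ an upper based $U_q^\tau$-module. Each element is to carry labels $(\alpha,P,Q,\zeta)$. Here the shape of $P$ belongs to $\alpha$, $Q\in\SYT(\nu)$, and $\zeta$ ranges over a set whose size is the multiplicity of $\check{\mathcal X}_\alpha$ in $\check X_\nu$. The conditions are as follows.
\begin{enumerate}
\item[(C1)] Each $\bT_J$ is spanned by basis elements.
\item[(C2)] The $\nsH_r$-cells are obtained by fixing $(\alpha,P)$, and they afford $\check M_\alpha$. A strictly lower cell has strictly lower $\alpha$ and the same weight.
\item[(C3)] At $q=1$, the $\cS_r$-cells are obtained by fixing $(\alpha,P,\nu,\zeta)$, and they afford $M_\nu$. A strictly lower cell has strictly lower $\nu$.
\item[(C4)] The $\nsS$-cells are obtained by fixing $(\alpha,Q,\zeta)$, and they afford $\check{\mathcal X}_\alpha$. A strictly lower cell has strictly lower $\alpha$.
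\item[(C5)] The \emph{fat cell} $\Lambda_Q$, obtained by fixing $Q$, lies in $\bT_{R(Q)}$ and spans an $\nsS$-cellular subquotient that specializes to $X_\nu$. At $q=1$, a strictly lower fat cell has strictly lower $\nu$.
\item[(C6)] The fat cell $\Lambda_{Q_\nu}$ is $(\check X_\nu,B_\nu)$.
\end{enumerate}
The second clause of the conjecture contains one more requirement.
\begin{enumerate}
\item[(L)] The $\bA$-span of an $\nsH_r$-cell is isomorphic to the lattice in $\check M_\alpha$ that comes from Specht modules. For $\alpha=\{\lambda,\mu\}$, this lattice is $M^\bA_\lambda\otimes M^\bA_\mu$.
\end{enumerate}

\section{Loops and descent spaces}\label{s loops}

\subsection{Pairs of diagrams}
We recall the graphical calculus of \cite{FK}; see also \cite[\S6]{BMS}. The canonical basis of $V^{\otimes r}$ is indexed by words in $\{1,2\}$. The \emph{diagram} of a word is obtained by matching $2$'s with $1$'s as left and right parentheses. The words with no unmatched $2$ give the Kazhdan--Lusztig bases of the highest weight spaces. Thus $M_\lambda$ has a basis $\{c_D\}$, where $D$ has $\lambda_2$ noncrossing arcs on $r$ points and no unmatched point lies inside an arc.

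If $D$ contains the arc $(i,i+1)$, then $c_DC_i=-zc_D$. Otherwise $c_DC_i=c_{D^i}$, where the \emph{smoothing} $D^i$ is defined as follows.
\begin{itemize}
\item If $i$ and $i+1$ are matched with $a$ and $b$, replace these two arcs by $(i,i+1)$ and $(a,b)$.
\item If just one of $i,i+1$ is matched, replace its arc by $(i,i+1)$.
\item If neither is matched, then $D^i$ is undefined, and a vector indexed by it is zero.
\end{itemize}

\begin{definition}
Given diagrams $D,E$, form the graph on $\{1,\dots,r\}$ whose edges are the arcs of $D$ and the arcs of $E$. Let $\lp(D,E)$ be its number of cycles, a common arc counting as a cycle of length two. Set
\[
m(D,E)=(-1/z)^{\lp(D,E)}\,c_D\otimes c_E .
\]
The $\QQ$-span of the $m(D,E)$ in $N^{\lambda\mu}$ is denoted $N^{\lambda\mu}_0$, and its elements are called \emph{constant}.
\end{definition}

Specialization at $q=1$ identifies $N_0^{\lambda\mu}$ with the classical module $M_\lambda\otimes M_\mu$. We write $n*h$ for the resulting action of $h\in\QQ\cS_r$ on constant vectors.

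\begin{lemma}\label{l loops}
Suppose that $D$ does not contain $(i,i+1)$ and that $D^i$ is defined. Then $\lp(D^i,E)-\lp(D,E)\in\{-1,0,1\}$. The difference is $1$ if $E$ contains $(i,i+1)$.
\end{lemma}
\begin{proof}
Every vertex has degree at most two. Smoothing deletes at most two edges, so it destroys at most two cycles. If it destroys two, then the two new edges join the resulting paths into one cycle. Hence the difference is at least $-1$. The same argument applied to the reverse replacement shows that it is at most $1$.

If $E$ contains $(i,i+1)$, then smoothing removes the adjacent vertices $i,i+1$ from their component and makes them a new cycle. What remains of that component is a cycle if and only if the component was one.
\end{proof}

\subsection{The action on constant vectors}
For a pair $(D,E)$ in which exactly one diagram contains $(i,i+1)$, define
\[
\delta_i(D,E)=\begin{cases} m(D,E)-m(D,E^i)&\text{if $D$ contains $(i,i+1)$},\\ m(D,E)-m(D^i,E)&\text{if $E$ contains $(i,i+1)$}.\end{cases}
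\]

\begin{theorem}\label{t loops}
According as both, exactly one, or neither of $D,E$ contains $(i,i+1)$, we have
\begin{equation}\label{e action}
m(D,E)\,\sQ_i=\begin{cases}0,\\ z^2\,\delta_i(D,E),\\ (-z)^{a}\,\delta_i(D^i,E)+(-z)^{b}\,\delta_i(D,E^i).\end{cases}
\end{equation}
Here $a=1+\lp(D^i,E)-\lp(D,E)$ and $b=1+\lp(D,E^i)-\lp(D,E)$ lie in $\{0,1,2\}$.
\end{theorem}
\begin{proof}
We apply \eqref{e Q}. In the first case $\sQ_i$ acts by $-2z^2+2z^2=0$. If only $D$ contains the arc, then
\[
(c_D\otimes c_E)\sQ_i=z^2\,c_D\otimes c_E+z\,c_D\otimes c_{E^i}.
\]
The second pair, when defined, has one more loop than the first by Lemma \ref{l loops}. This gives the second line, and the case where only $E$ contains the arc is symmetric. In the last case,
\[
(c_D\otimes c_E)\sQ_i=-z\big(c_{D^i}\otimes c_E+z^{-1}c_{D^i}\otimes c_{E^i}\big)-z\big(c_{D}\otimes c_{E^i}+z^{-1}c_{D^i}\otimes c_{E^i}\big).
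\]
By the lemma again, the two brackets equal $(-z)^{\lp(D^i,E)}\delta_i(D^i,E)$ and $(-z)^{\lp(D,E^i)}\delta_i(D,E^i)$.
\end{proof}

\begin{corollary}\label{c constant}
A constant vector $n$ satisfies $ne_i=n$ if and only if $n*s_i=-n$. Each descent space of $N^{\lambda\mu}$ is spanned by constant vectors.
\end{corollary}
\begin{proof}
By \eqref{e action}, the image of $e_i$ is the $K$-span of the constant vectors $\delta_i(D,E)$. Setting $z=2$ shows that the image of $1-s_i$ on $N_0^{\lambda\mu}$ is their $\QQ$-span. Intersections of subspaces commute with extension of scalars.
\end{proof}

\begin{example}
Let $\lambda=\mu=(2,1)$, and write $m_{jk}$ for the vector whose two diagrams have arcs $(j,j+1)$ and $(k,k+1)$. Put $n_j=m_{12}+m_{21}-2m_{jj}$. Then \eqref{e action} gives $n_1\sQ_1=z^2n_1$ and $n_1\sQ_2=(z^2-2)n_2$. This recovers the constant $[2]^2-2$ of \cite[\S11.6]{BMS}.
\end{example}

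\section{Highest weight vectors}\label{s hw}

\subsection{Constant lifts of nonstandard tabloids}
We need the explicit form of the highest weight elements of $B_\nu$ from \cite[\S14--16]{BMS}. A \emph{nonstandard tabloid} is a sequence of columns. The table lists the columns that we need, with $\langle\mathbf k,\mathbf l\rangle$ standing for the product of the canonical basis elements of the words $\mathbf k$ and $\mathbf l$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l||c|l}
1&\langle1,1\rangle & 4&\langle2,2\rangle\\
12&\langle11,21\rangle & 24&\langle21,22\rangle\\
13&\langle21,11\rangle & 234&\langle212,221\rangle-\langle221,212\rangle\\
23&\langle21,12\rangle+z^{-1}\langle21,21\rangle & 1234&\langle2121,2211\rangle-\langle2211,2121\rangle\\
123&\langle211,121\rangle-\langle121,211\rangle&&\\
124&\langle211,221\rangle-\langle121,212\rangle&&\\
134&\langle212,121\rangle-\langle221,211\rangle&&
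\end{array}
\]
To obtain the vector of a tabloid, concatenate the words of its columns multilinearly, and then apply $e_j$ for each column of height two, where $j,j+1$ are the positions of that column \cite[\S14.2]{BMS}.

A highest weight $t\in B_\nu$ equals $\pm\varpi_\nu((-1/z)^dT)$, where $T$ is its straightened representative. The tabloid $T$ is a concatenation of columns from the left half of the table and of $d$ \emph{invariant blocks}. Each invariant block is the column $1234$ or one of the adjacent pairs $(4,1)$, $(24,13)$, $(234,123)$ \cite[\S16.1, \S16.3]{BMS}.

\begin{lemma}\label{l lift}
The highest weight elements $t\in B_\nu$ have constant lifts $S_t\in\bT_{J_\nu}$ such that $\tau t=\pm u$ implies $\tau S_t=\pm S_u$, with the same sign.
\end{lemma}
\begin{proof}
We first show that $(-1/z)^dT$ is constant. The second term of a column $23$ is killed by the corresponding $e_j$, so we omit it. The concatenation is then a signed sum of vectors $c_D\otimes c_E$.

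Each of these pairs has exactly $d$ loops. Indeed, an invariant block is closed under arcs and forms a single loop. The arcs internal to any other column form a path. A further loop would therefore meet several columns from the left half of the table. Two of its arcs would leave the leftmost of these columns toward the right, so that column would have two $2$'s that are not matched internally. No column in the left half has more than one.

Thus the rescaled concatenation is constant. Every term has the arc $(j,j+1)$ in at least one diagram, for each column of height two, and smoothing at a different column preserves this property. By the first two lines of \eqref{e action}, applying the $e_j$ keeps the vector constant.

Finally, $\tau$ preserves constant vectors and commutes with $\varpi_\nu$. If $t$ has weight $(\lambda,\mu)$ with $\lambda\triangleright\mu$, use the lift just found, and use $\tau$ to define the lifts of weight $(\mu,\lambda)$. If $\tau t=\varepsilon t$, replace the lift $S$ by $(S+\varepsilon\tau S)/2$.
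\end{proof}

\subsection{The other standard tableaux}
For $Q\in\SYT(\nu)$, let $w_Q$ be the permutation with insertion tableau $Q_\nu$ and recording tableau $Q$. Let $C_{w_Q}\in\QQ\cS_r$ be its Kazhdan--Lusztig element at $q=1$. The permutation $w_{Q_\nu}$ is the longest element of the parabolic subgroup for $J_\nu$. Hence $C_{w_{Q_\nu}}$ is a nonzero scalar $\gamma_\nu$ times the sign idempotent of that subgroup. Put $h_Q=C_{w_Q}/\gamma_\nu$. The left descent set of $w_Q$ is $J_\nu$ and its right descent set is $R(Q)$, so
\begin{equation}\label{e h}
C_{Q_\nu}h_Q=C_Q\ \text{ in }M_\nu|_{q=1},\qquad h_Qs_i=-h_Q\ \text{ for }i\in R(Q).
\end{equation}

\begin{definition}
For highest weight $t\in B_\nu$ and $Q\in\SYT(\nu)$, set $n(t,Q)=S_t*h_Q$ if $\nu\neq(r)$. If $\nu=(r)$, let $n(t,Q)$ be the projection of $S_t$ onto the trivial $K\nsH_r$-isotypic component.
\end{definition}

\begin{proposition}\label{p hw}
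Let $t$ range over the highest weight elements of weight $(\lambda,\mu)$ of all the $B_\nu$.
\begin{enumerate}
\item[(a)] The $n(t,Q)$ form an $\cO$-basis of $N^{\lambda\mu}\cap\bT_\cO$.
\item[(b)] At $q=1$, and modulo the vectors of shapes strictly below $\nu$, the group $\cS_r$ acts on $\{n(t,Q)\}_Q$ as it does on $\{C_Q\}_Q$.
\item[(c)] The $n(t,Q)$ with $J\subseteq R(Q)$ form a basis of $N^{\lambda\mu}_J$.
\item[(d)] The $n(t,Q)$ with $\alpha(t)=\alpha$ span the copy of $\check M_\alpha$ in $N^{\lambda\mu}$. The matrix of $\sQ_i$ in this basis has entries in $\QQ+\QQ z+\QQ z^2$.
\item[(e)] We have $\varpi_\nu(n(t,Q_\nu))=t$, and $\tau t=\pm u$ implies $\tau\, n(t,Q)=\pm n(u,Q)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first work with the constant vectors $S_t*h_Q$ for all $\nu$, including $\nu=(r)$. Write $N_0^{\lambda\mu}=\bigoplus_\kappa G_\kappa\otimes M_\kappa|_{q=1}$, where $G_\kappa$ is the space of highest weight vectors of weight $(\lambda,\mu)$ in the classical module $X_\kappa$. Since $S_t$ lies in the classical $J_\nu$-descent space,
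\[
S_t\equiv g_t\otimes C_{Q_\nu}\pmod{\textstyle\bigoplus_{\kappa\triangleleft\nu}G_\kappa\otimes M_\kappa}
\]
for some $g_t\in G_\nu$. The classical projection onto $X_\nu$ is $GL(X)$-equivariant, so it kills the lower terms. By (F2), the $g_t$ are then a basis of $G_\nu$. By \eqref{e h}, $S_t*h_Q\equiv g_t\otimes C_Q$. This proves (a) and (b) for the constant vectors.

By \eqref{e h} and Corollary \ref{c constant}, $S_t*h_Q$ lies in the $R(Q)$-descent space. The same corollary and \eqref{e classical descent} show that the number of vectors in (c) is $\dim N_J^{\lambda\mu}$. This proves (c). Part (e) holds because $S_t*h_{Q_\nu}=S_t$ and $\tau$ commutes with $*$.

Consider (d). If $\lambda\ne\mu$, the span is all of $N^{\lambda\mu}$. If $\lambda=\mu$, our basis consists of eigenvectors of $\tau$, so it splits into bases of $\Lambda^2M_\lambda$ and $S^2M_\lambda$. Exactly one basis vector has $\nu=(r)$, and it lies in $S^2M_\lambda$. Each of the others lies in the image of some $\sQ_i$, and hence has no trivial component. Counting dimensions identifies the spans. The statement about matrices follows from \eqref{e action}, since the change of basis from the $m(D,E)$ is rational.

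It remains to replace the vector with $\nu=(r)$ by its projection. A generator of the trivial line in $N^{\lambda\lambda}\cap\bT_\cO$ specializes to a nonzero $\cS_r$-invariant vector. This vector is not in the span of the other specialized basis vectors, so the trivial line is an $\cO$-complement to their span. The replacement therefore preserves (a)--(c). It changes $S_t$ by an element of $\sum_i\bT e_i=\ker\varpi_{(r)}$, so it preserves (e). The new vector is killed by every $\sQ_i$, which completes (d).
\end{proof}

\section{A canonical basis for $X^{\otimes r}$}\label{s basis}

\subsection{The projected basis}
For any $t\in B_\nu$ and $Q\in\SYT(\nu)$, put
\[
\tilde b(t,Q)=n(t^\circ,Q)[P(t)] .
\]
By Proposition \ref{p hw}(a), these vectors form an $\cO$-basis $\tilde B$ of $\bT_\cO$. We label $\tilde b(t,Q)$ by $(\alpha(t),P(t),Q,\zeta(t))$, where $\zeta(t)$ is the $\tau$-orbit of $\pm t^\circ$. For $\nu=(r)$ we use a single value of $\zeta$.

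\begin{lemma}\label{l phi}
The linear map $\phi_Q:\check X_\nu\to\bT$, $\tilde t\mapsto\tilde b(t,Q)$, is an injective homomorphism of $U_q^\tau$-modules and of $\nsS$-modules. Its image lies in $\bT_{R(Q)}$, we have $\bT=\bigoplus_Q\phi_Q(\check X_\nu)$, and $\varpi_\nu\phi_{Q_\nu}$ is the identity.
\end{lemma}
\begin{proof}
Everything except $\nsS$-linearity follows from (F3) and Proposition \ref{p hw}(a),(c),(e).

Under (F1), the vectors $\tilde b(t,Q)$ with fixed $(\alpha,Q,\zeta)$ form a basis of $\check{\mathcal X}_\alpha\otimes n$ for a single vector $n\in\check M_\alpha$. For $\alpha=\{\lambda,\mu\}$ this uses that $\tau$ identifies the two copies $N^{\lambda\mu}$ and $N^{\mu\lambda}$ of $\check M_\alpha$. For $\alpha=\epsilon_+$ the vectors span the whole trivial isotypic component. Changing $Q$ changes $n$ and nothing else. Hence the image of $\phi_Q$ is an $\nsS$-submodule, and $\phi_Q\phi_{Q_\nu}^{-1}$ is $\nsS$-linear. Finally $\phi_{Q_\nu}$ is $\nsS$-linear, being the inverse of a restriction of $\varpi_\nu$.
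\end{proof}

\subsection{The basis $B$}
Define
\[
B=\{b(t,Q):t\in B_\nu,\ Q\in\SYT(\nu)\},\qquad b(t,Q)=\phi_Q(t),
\]
with the same labels. By (F3),
\begin{equation}\label{e triangular}
b(t,Q)=\tilde b(t,Q)+\sum_u p_{ut}\,\tilde b(u,Q),\qquad p_{ut}\in\cO .
\end{equation}
Here $u$ ranges over elements of $B_\nu$ such that $u^\circ$ has strictly lower weight than $t^\circ$, and $p_{ut}$ does not depend on $Q$. In particular, $B$ is an $\cO$-basis of $\bT_\cO$.

\begin{proof}[Proof of Theorem \ref{t intro}(a),(b)]
By Lemma \ref{l phi}, $(\bT,B)$ is a direct sum of copies of the $(\check X_\nu,B_\nu)$, one for each $Q$. It is therefore an upper based $U_q^\tau$-module, and (C6) and the first sentence of (C5) hold. The fat cell $\Lambda_Q$ has the same span for $B$ as for $\tilde B$, so (C1) follows from Proposition \ref{p hw}(c).

Condition (C2): By Proposition \ref{p hw}(d), the elements of $\tilde B$ with fixed $(\alpha,P)$ span a submodule isomorphic to $\check M_\alpha$. By \eqref{e triangular}, $\sQ_i$ acts on the corresponding elements of $B$ by the same matrix, up to terms whose crystal components have strictly lower highest weight. Since $\check M_\alpha$ is irreducible, these sets are the cells, and their matrices are as claimed in (b). The extra terms have the same weight. They have $\nu\ne(r)$, because the basis elements with $\nu\ne(r)$ span $\sum_i\bT e_i$. Hence their labels are strictly below $\alpha$. When $\alpha=\epsilon_+$ there are no extra terms, as $b\,\sQ_i=0$.

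Condition (C3): Set $q=1$. By the proof of Proposition \ref{p hw}, the fat cells of shapes strictly below $\nu$ span the sum of the $\cS_r$-isotypic components of those shapes. Modulo this sum, $\cS_r$ acts on $\tilde b(t,Q)$ through $Q$ alone, by the Kazhdan--Lusztig matrices. Since $p_{ut}$ is independent of $Q$, the same holds for $b(t,Q)$. This proves (C3) and the rest of (b). Modulo the same sum, $\Lambda_Q$ spans the $GL(X)$-module $X_\nu\otimes C_Q$, which gives the second sentence of (C5).

Condition (C4): It suffices to consider $(\check X_\nu,B_\nu)$. For $\nu=(r)$ this is the irreducible module $\check{\mathcal X}_{\epsilon_+}$. Otherwise, the sum of the $\check{\mathcal X}_{\alpha'}$-isotypic components with $\alpha'\prec\alpha$ is spanned by the $t$ with $\alpha(t)\prec\alpha$, by (F3). Modulo this submodule, $t\equiv\tilde t$ whenever $\alpha(t)=\alpha$. By the proof of Lemma \ref{l phi}, the $\tilde t$ with fixed $(\alpha,\zeta)$ span one copy of $\check{\mathcal X}_\alpha$. This gives the cells, their order, and the number of labels $\zeta$.
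\end{proof}

\begin{remark}\label{r two}
The same proof shows that $\tilde B$ satisfies (C1)--(C5), and (C6) with $\tilde B_\nu$ in place of $B_\nu$. All the structure coefficients of $\nsH_r$ in $\tilde B$ lie in $\QQ[z]$. For $B$ we have shown this within each cell; the coefficients between different cells lie in $\cO$, and we do not exclude poles at roots of unity.
\end{remark}

\subsection{The Specht lattice cannot be used}

\begin{proof}[Proof of Theorem \ref{t intro}(c)]
By (C1), the image of each idempotent $e_i$ on $\bT$ is spanned by basis elements, and the same is then true on every cellular subquotient. Given (C2) and (L), the lattice $L=M^\bA_{(3,1)}\otimes M^\bA_{(2,2)}$ would thus have an $\bA$-basis such that each $L_i=L\cap(KL)e_i$ is spanned by a subset. Then $L/(L_1+L_3)$ would be torsion-free. We show that it is not.

Let $a_1,a_2,a_3$ be the basis of $M_{(3,1)}$, where $a_j$ has the arc $(j,j+1)$. Let $u,v$ be the basis of $M_{(2,2)}$, where $u$ has arcs $(1,2),(3,4)$ and $v$ has nested arcs. By Theorem \ref{t loops},
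\begin{align*}
(KL)e_1&=K\{a_1v+z^{-1}a_1u,\ \ a_2u+z^{-1}a_1u,\ \ a_3u\},\\
(KL)e_3&=K\{a_3v+z^{-1}a_3u,\ \ a_2u+z^{-1}a_3u,\ \ a_1u\}.
\end{align*}
So $z\,a_2u=(z\,a_2u+a_1u)-a_1u$ lies in $L_1+L_3$. Suppose that $a_2u=x+y$ with $x\in L_1$ and $y\in L_3$. Comparing coefficients of $a_1v$ and $a_3v$ shows that neither $x$ nor $y$ involves $v$. Integrality then forces the coefficient of $a_2u$ in each of $x$ and $y$ to be divisible by $z$. This is impossible, as $z$ is not a unit of $\bA$.
\end{proof}

The same argument applies over $\QQ[q,q^{-1}]$. In particular, the corresponding cell in the example $r=4$ of \cite[\S19.1]{BMS} necessarily spans a different lattice.

\section{Outside the two-row case}\label{s general}

From now on $V$ and $W$ have arbitrary finite dimensions.

\begin{theorem}\label{t general}
There is an $\cO$-basis of $\bT_\cO$ making $\bT$ an upper based $U_q$-module, with a standard tableau $Q(b)$ attached to each element $b$, such that:
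\begin{enumerate}
\item[(a)] $\bT_J$ is spanned by the $b$ with $J\subseteq R(Q(b))$;
\item[(b)] every $K\nsH_r$-cell is irreducible;
\item[(c)] at $q=1$, the module with basis is a direct sum of Kazhdan--Lusztig cell modules, with $b$ corresponding to $C_{Q(b)}$;
\item[(d)] for $Q\in\SYT(\nu)$, the $b$ with $Q(b)=Q$ span a $U_q$-submodule that specializes to $X_\nu\otimes C_Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first lift the classical sign idempotents. Let $a_J=\sum_{i\in J}(1-e_i)$ act on $\bT_\cO$, and put $k=\dim\bT_J$. The operator kills $\bT_J$. At $q=1$ it is a sum of orthogonal projections, so it is diagonalizable, and its kernel is the classical descent space, of dimension $k$. Its characteristic polynomial is therefore $x^kp(x)$ with $p(0)$ a unit of $\cO$. The element $\varepsilon_J=p(a_J)/p(0)$ of $\cO\nsH_r$ projects $\bT$ onto $\bT_J$ and specializes to the sign idempotent for $J$.

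Choose a $K\nsH_r$-composition series of each $N^{\lambda\mu}$, and intersect it with $\bT_\cO$. This gives a filtration $(F_j)$ with free quotients, and at $q=1$ a filtration by $\cS_r$-modules. Split the latter filtration, decompose the pieces into irreducibles, and choose a Kazhdan--Lusztig basis in each irreducible. For a basis vector $C_Q$ in the $j$-th piece, take any lift $x\in F_j$ and put $n=x\,\varepsilon_{R(Q)}$. Then $n\in F_j$ is again a lift, and it lies in the $R(Q)$-descent space.

The required basis consists of the $n[P]$. Part (c) holds by construction, and (a) follows by counting with \eqref{e classical descent}. The vectors $n$ are adapted to a composition series, which gives (b). For (d), the span is a sum of $U_q$-irreducibles, and by (c) its specialization is $X_\nu\otimes C_Q$.
\end{proof}

In (d), exactly $g_{\lambda\mu\nu}$ of the elements are highest weight of weight $(\lambda,\mu)$. The proof uses a classical decomposition as input, so it does not compute this number.

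\section{Lengths of nonstandard columns}\label{s hook}

Give $V^{\otimes r}$, $W^{\otimes r}$, and $\bT$ the symmetric bilinear forms for which the monomials are orthonormal, and write $\|x\|^2=\langle x,x\rangle$. The $T_i$ are self-adjoint. Let $\lambda\vdash r$ have at most $\dim V$ rows and at most $\dim W$ columns. Identify $M_\lambda$ and $M_{\lambda'}$ with highest weight spaces of $V^{\otimes r}$ and $W^{\otimes r}$, so that the $C_Q$ are canonical basis elements. The \emph{highest weight nonstandard column} of shape $\lambda$ is
\[
\omega_\lambda=\sum_{Q\in\SYT(\lambda)}\pm\, C_Q\otimes C_{Q^T},
\]
where the signs are such that $\omega_\lambda e_i=\omega_\lambda$ for all $i$ \cite[\S11.5, \S14.1]{BMS}.

\begin{theorem}\label{t hook}
With $h(x)$ the hook length of the square $x$,
\[
\|\omega_\lambda\|^2=|\SYT(\lambda)|\prod_{x\in\lambda}q^{1-h(x)}[h(x)].
\]
\end{theorem}

We write $a\sim b$ if $a/b=\pm q^k$. The vector $C_{Q_\kappa}$ is the standard generator of the Specht module $M_\kappa^\bA$ \cite{MP,Geck}. We use the following facts about seminormal bases \cite[Chapter 3]{Mathas}, in the version that starts from the column tableau. For $U\in\SYT(\kappa)$, let $d(U)$ be the permutation taking $Q_\kappa$ to $U$.
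\begin{itemize}
\item The vectors $C_{Q_\kappa}T_{d(U)}$ form an $\bA$-basis of $M^\bA_\kappa$.
\item There is a basis $\{f_U\}$ of eigenvectors of the Jucys--Murphy elements, with eigenvalues $q^{2\cdot\text{content}}$. The difference $C_{Q_\kappa}T_{d(U)}-f_U$ is a combination of vectors $f_{U'}$ with $d(U')$ shorter than $d(U)$.
\item Suppose that $U'=Us_i$ is standard with $d(U')$ longer than $d(U)$, and let $d$ be the content of $i+1$ minus the content of $i$ in $U$. Then $f_UT_i=\frac{q^d}{[d]}f_U+f_{U'}$, and the coefficient of $f_U$ in $f_{U'}T_i$ is $[d-1][d+1]/[d]^2$.
\end{itemize}
The $f_U$ are orthogonal, and self-adjointness of $T_i$ gives
\begin{equation}\label{e ratio}
\|f_{U'}\|^2=\frac{[d-1][d+1]}{[d]^2}\,\|f_U\|^2 .
\end{equation}
The next lemma is a form of the classical computation of Schur elements.

\begin{lemma}\label{l norms}
Let $Z=(Q_{\kappa'})^T$ be the tableau of shape $\kappa$ filled along successive rows. Then
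\[
\|f_{Q_\kappa}\|^2\sim\prod_j[\kappa'_j]!,\qquad \|f_Z\|^2\sim\prod_{x\in\kappa}[h(x)]\Big/\prod_i[\kappa_i]!\,.
\]
\end{lemma}
\begin{proof}
The vector $f_{Q_\kappa}=C_{Q_\kappa}$ spans the weight $\kappa$ subspace of $\bigotimes_j\Lambda_q^{\kappa'_j}V$. So does the tensor product, over the column lengths $k$, of the vectors $\sum_{w\in\cS_k}(-q)^{-\ell(w)}v_{(k\cdots21)w}$. Both vectors have entries in $\bA$, one of which is $1$, so they agree up to a unit. This gives the first formula.

Along a reduced word for $d(Z)$, the entries of two squares are exchanged once if one square is strictly northeast of the other, and never otherwise. Fix the southwest square $x$, with arm length $a$ and leg length $l$ in the sense below. For a square $y$ of $\kappa$ with arm $a$ and leg $l$, take $x$ to be the square $k$ steps below $y$, and let the other square run over the arm of $y$. Every pair arises from exactly one $y$ and one $k\in\{1,\dots,l\}$. The factors \eqref{e ratio} attached to $y$ have product
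\[
\prod_{k=1}^{l}\prod_{d=k+1}^{k+a}\frac{[d-1][d+1]}{[d]^2}=\prod_{k=1}^l\frac{[k][k+a+1]}{[k+1][k+a]}=\frac{[h(y)]}{[l+1][a+1]} .
\]
Multiplying over $y$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t hook}]
Let $\theta$ be the automorphism $T_i\mapsto-T_i^{-1}$ of $\sH_r$. The equation $\omega_\lambda e_i=\omega_\lambda$ says that $\omega_\lambda(T_i\otimes1)=\omega_\lambda(1\otimes\theta(T_i))$. Define $\beta:M_\lambda\to M_{\lambda'}$ by pairing with the first factor of $\omega_\lambda$. Then $\beta(xT_i)=\beta(x)\theta(T_i)$. The $T_i$ are thus self-adjoint for the form $\langle\beta x,\beta y\rangle$, and by absolute irreducibility this form equals $c\langle x,y\rangle$ for some $c\in K$.

Write $\omega_\lambda=\sum_Uf_U\otimes g_U$. Then $\beta(f_U)=\|f_U\|^2g_U$, so $\|f_U\|^2\|g_U\|^2=c$ for every $U$, and
\begin{equation}\label{e c}
\|\omega_\lambda\|^2=|\SYT(\lambda)|\,c .
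\end{equation}
Since $\theta$ inverts the Jucys--Murphy elements, $g_U$ is a multiple of the seminormal vector $f_{U^T}\in M_{\lambda'}$.

We determine the multiple for $U=Q_\lambda$, where $U^T=Z$ is the row tableau of shape $\lambda'$. Let $\pi:M_\lambda\times M_{\lambda'}\to K$ be the pairing inverse to $\omega_\lambda$. Then $\pi(f_U,g_{U'})=\delta_{UU'}$ and $\pi(C_Q,C_{Q'^T})=\pm\delta_{QQ'}$. By the second formula, the functional $\pi(f_{Q_\lambda},\cdot\,)$ maps $M_{\lambda'}^\bA$ onto $\bA$. By the first, it vanishes on every seminormal vector except $f_Z$. Since $d(Z)$ is the unique longest of the $d(U)$, triangularity shows that the image of $M^\bA_{\lambda'}$ is $\bA\,\pi(f_{Q_\lambda},f_Z)$. Hence $g_{Q_\lambda}$ is a unit multiple of $f_Z$.

Lemma \ref{l norms}, applied to $\lambda$ and to $\lambda'$, now gives
\[
c\sim\|f_{Q_\lambda}\|^2\|f_Z\|^2\sim\prod_{x\in\lambda}[h(x)].
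\]
Canonical basis elements are congruent to distinct monomials modulo $q^{-1}$. So $\|\omega_\lambda\|^2$ lies in $|\SYT(\lambda)|+q^{-1}\ZZ[q^{-1}]$, and by \eqref{e c} this determines the unit.
\end{proof}

\section{Future work}

We do not know whether one basis can combine (C6) with the full integrality of $\tilde B$ noted in Remark \ref{r two}. A more important question is to find a replacement for the loop count when $V$ or $W$ has dimension greater than two. Theorem \ref{t general} shows that suitable bases exist there. To obtain a rule for Kronecker coefficients, one needs to describe their highest weight elements combinatorially.

\end{document}
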